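\documentclass[runningheads,a4paper]{llncs}
\usepackage[margin=2.84cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sP}{\ensuremath{\#\mathtt{P}}}
\newcommand{\PP}{\ensuremath{\mathtt{PP}}}
\newcommand{\BPP}{\ensuremath{\mathtt{BPP}}}
\newcommand{\PH}{\ensuremath{\mathtt{PH}}}
\newcommand{\lev}[1]{\ensuremath{\mathtt{C}_{#1}\mathtt{P}}}
\newcommand{\Block}{\textsc{Block}}
\newcommand{\Digit}{\textsc{Digit}}
\newcommand{\Round}[1]{\textsc{Round}\ensuremath{_{#1}}}
\newcommand{\dist}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\round}{round}

\begin{document}

\title{Approximating Real Solutions to Exponentially Many Digits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An approximate solution of a formula in the existential theory of the reals
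(ETR) may need exponentially many digits before it can be told apart from a
near miss. At this precision the natural task is to compute a requested digit,
whose position is written in binary. We determine the complexity of this task
for regular solutions. Computing a block of digits, up to an error in the last
place, is \sP-complete, and computing one digit exactly is \sP-complete under
randomized Turing reductions. Our main theorem extracts digits from any integer
that is known through its residues. It places BitSLP, the problem of computing a
bit of the output of a straight-line program, in $\BPP^{\PP}$. This matches the
\sP-hardness proved by Allender, B\"urgisser, Kjeldgaard-Pedersen and Miltersen.
More generally, we show that for every $k$, evaluating arithmetic circuits with
$k$ nested integer divisions is equivalent, under randomized reductions, to the
$k$-th level of the counting hierarchy.
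\end{abstract}

\section{Introduction}

\subsection{Digit extraction}

Bailey, Borwein and Plouffe~\cite{BBP} observed that a digit of a constant can
sometimes be computed without the digits that precede it. The binary digits of
$\ln 2$ after position $N$ are those of the fractional part of
$2^N\ln 2=\sum_{j\ge1}2^{N-j}/j$. Since integers can be discarded, the $j$-th
numerator may be reduced modulo $j$ whenever $j\le N$. What remains is
essentially a sum of $N$ fractions with $O(\log N)$ bits each. If $N$ is written
in binary, then a single \sP{} query approximates this sum.

That argument depends on a special series. The corresponding problem for general
numbers is BitSLP: given a straight-line program over $+,-,\times$ and a position
in binary, compute the bit of the output in that position. Allender, B\"urgisser,
Kjeldgaard-Pedersen and Miltersen~\cite{ABKM} proved that BitSLP is \sP-hard and
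lies in the counting hierarchy. To our knowledge, the best published upper bound
is $\PH^{\PP^{\PP^{\PP}}}$, due to Allender, Balaji and Datta~\cite{ABD}. Datta
and Pratap~\cite{DP} and Allender et al.~\cite{ABDP} studied the digits of
algebraic numbers, and their bounds also use nested \PP{} oracles.

More is known about PosSLP, which asks only for the sign of the output.
Meiburg~\cite{Mei} recently placed it in $\BPP^{\PP}$. His method multiplies the
output by a tiny positive constant, and then searches for a scale at which the
product becomes visible. This finds the sign, but it does not address a
prescribed binary position.

\subsection{The existential theory of the reals}

ETR asks whether a Boolean combination of polynomial equations and inequalities
has a real solution. Deligkas, Fearnley, Melissourgos and Spirakis~\cite{DFMS}
introduced the relaxation $\epsilon$-ETR, in which each constraint may be
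violated by $\epsilon$. They used sampling to find such approximate solutions in
convex hulls, in time exponential in a power of $1/\epsilon$. They also showed
that on unbounded domains the relaxation is as hard as ETR. The reason is that
repeated squaring magnifies the gap between solvable and unsolvable systems,
which can be as small as $2^{-N}$ with $N$ exponential in the input size.

Their goal was to output a solution, and not only to decide that one exists. At
precision $2^{-N}$ a solution is too long to write down, but one can ask for any
part of it. So we consider the following question: \emph{given an ordinary
approximate solution, how hard is it to compute the $N$-th digit of the exact
solution next to it?} The decision problem for ETR is now known to lie in the
counting hierarchy~\cite{Mei,OAI}. As with BitSLP, the issue is how much counting
is really needed.

\subsection{Our contribution}

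We show that one level of counting is necessary and sufficient when the solution
is \emph{regular}, meaning that the given approximation passes a Kantorovich-type
test. A block of digits can be approximated deterministically with one \sP{}
query, and an exact digit can be computed in $\BPP^{\PP}$
(Theorem~\ref{thm:digits}). Both problems are \sP-hard, even for the fixed point
of a quadratic contraction of the cube (Theorem~\ref{thm:hard}).

The upper bounds come from our main theorem (Theorem~\ref{thm:main}), which gives
a digit extraction formula for every integer whose residues can be computed. It
implies that BitSLP is in $\BPP^{\PP}$, and hence that BitSLP and the permanent
are equivalent under randomized Turing reductions (Corollary~\ref{cor:bitslp}).

The theorem can be iterated without loss. Unit-cost arithmetic with unrestricted
integer division is known to capture $\mathtt{PSPACE}$~\cite{BMS}. We prove that
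$k$ nested divisions capture exactly the $k$-th level of the counting hierarchy,
up to randomized reductions (Theorem~\ref{thm:levels}).

The closest earlier work is Meiburg's algorithm for PosSLP~\cite{Mei}. Three of
our ingredients appear there: expanding an integral into short fractions,
extracting coefficients in Galois rings inside the same sum, and a randomized
search for a scale. We include proofs of the versions that we need. The new step
is to express $2^{-t}$ \emph{itself}, to exponentially many digits, as the
integral of an integer polynomial with a small circuit (Lemma~\ref{lem:kernel}).
This gives access to any position, and from there to exact division.

Our results on ETR do not cover singular solutions, and they do not improve the
upper bound for deciding ETR.

\section{Digits of Real Solutions}

Numbers are written in binary, except for the precision parameter $s$, which is
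unary. We write $\dist{z}$ for the distance from $z$ to the nearest integer, and
say that $\theta$ \emph{approximates $z$ modulo $1$ within $\delta$} if
$\dist{\theta-z}\le\delta$. Vectors carry the maximum norm, and matrices carry
the induced norm. The counting hierarchy is defined by $\lev{0}=\mathtt{P}$ and
$\lev{k+1}=\PP^{\lev{k}}$. For every oracle $O$, the oracles $\sP^O$ and $\PP^O$
simulate each other in polynomial time.

A \emph{straight-line program} (SLP) applies $+,-,\times$ to the constant $1$ and
possibly to some variables. With $n$ gates, it computes a polynomial of degree at
most $2^n$ whose coefficients have absolute sum at most $2^{2^n}$. Raising to the
power $e$ takes $O(\log e)$ gates.

\subsection{Regular solutions}

Let $f=(f_1,\dots,f_n)$ be integer polynomials in $n$ variables, given as lists
of monomials with unary exponents. In an ETR formula, these would be constraints
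that are tight at the solution of interest. Let $x'$ be a point with dyadic
coordinates. Write $g^+$ for the polynomial obtained from $g$ by taking absolute
values of the coefficients, and put
\[
\Lambda=1+\max_i\sum_{j,l}(\partial_j\partial_lf_i)^+\bigl(|x'_1|+1,\dots,|x'_n|+1\bigr).
\]
The Jacobian $Df$ is then $\Lambda$-Lipschitz on the ball of radius $1$ around
$x'$.

\begin{definition}
The point $x'$ is a \emph{regular approximate solution} of $f$ if $Df(x')$ is
invertible and $\|f(x')\|\le\epsilon$, where
$\kappa=\max(1,\|Df(x')^{-1}\|)$ and $\epsilon=1/(64\kappa^2\Lambda)$.
\end{definition}

This condition can be checked in polynomial time.

\begin{lemma}\label{lem:regular}
(i) If $x'$ is a regular approximate solution, then $f$ has exactly one zero
$x^*$ within distance $1/(32\kappa\Lambda)$ of $x'$. It satisfies
$\|I-Df(x')^{-1}Df(x^*)\|\le1/32$ and $\|Df(x^*)^{-1}\|\le2\kappa$.

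(ii) Let $x^*$ be a zero of $f$, and let
$\gamma\ge\max(1,\|x^*\|,\|Df(x^*)^{-1}\|)$. Every dyadic point within
$2^{-\lambda}$ of $x^*$ is a regular approximate solution with zero $x^*$, where
$\lambda$ is polynomial in $\log\gamma$ and the size of $f$.
\end{lemma}
\begin{proof}
(i) Let $\rho=1/(32\kappa\Lambda)$. On the ball of radius $\rho$ around $x'$, the
map $x\mapsto x-Df(x')^{-1}f(x)$ has derivative of norm at most
$\kappa\Lambda\rho=1/32$. It moves $x'$ by at most $\kappa\epsilon=\rho/2$, so it
has a unique fixed point in the ball. The bound on the derivative gives both
inequalities.

(ii) There is an $M\ge1$ with polynomially many bits such that $f$ and $Df$ are
$M$-Lipschitz on $[-\gamma-2,\gamma+2]^n$, and such that $\Lambda\le M$ whenever
$\|x'-x^*\|\le1$. If $\|x'-x^*\|\le1/(256\gamma^2M^2)$, then $\kappa\le2\gamma$,
and therefore $\|f(x')\|\le\epsilon$ and $\|x'-x^*\|\le\rho$. \qed
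\end{proof}

\begin{definition}
Given $f$, a regular approximate solution $x'$, an index $i$ and $N\ge0$, the
problem \Digit{} asks for $\floor{2^Nx^*_i}\bmod2$. The problem \Block{} also
receives $s$, and asks for an approximation of $2^Nx^*_i$ modulo $1$ within
$2^{-s}$.
\end{definition}

\Block{} reduces to \Digit{}, by asking for the digits $N+1,\dots,N+s$. The
converse is not immediate, because a digit may be followed by an exponentially
long run of equal digits.

\subsection{Circuits with rounding}

A \emph{rounding circuit} is an SLP that may also use division gates
$\floor{a/b}$, which return $0$ if $b=0$. Its \emph{rounding depth} is the
largest number of division gates on a path. Without variables, its values are
still bounded by $2^{2^n}$ in absolute value.

\begin{definition}
Given a variable-free rounding circuit of rounding depth at most $k$ and a modulus
$q\ge1$, the problem \Round{k} asks for the output modulo $q$.
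\end{definition}

\subsection{Lower bounds}

Our lower bounds use Kronecker substitution, as does the hardness proof for
BitSLP in~\cite{ABKM}. Write $\round(a/b)=\floor{(2a+b)/(2b)}$.

\begin{lemma}\label{lem:pack}
Let $P\in\Z[y_1,\dots,y_m]$ have degree at most $D=2^h-1$ in each variable, and
let $H\ge1$ bound the absolute sum of its coefficients. Let
$B=2^b\ge4H(D+2)^m$, and put
\[
z_j=B^{2^{(h+1)(j-1)}},\qquad \nu=D\sum_{j=1}^m2^{(h+1)(j-1)},\qquad
X=P(z)\prod_{j=1}^m\Bigl(z_j^D+\prod_{i<h}\bigl(1+z_j^{2^i}\bigr)\Bigr).
\]
Then $\sigma=\sum_{y\in\{0,1\}^m}P(y)$ satisfies $|\sigma|\le B/4$,
\[
\sigma=\round(X/B^\nu)-B\round(X/B^{\nu+1}),\qquad\text{and}\qquad
\dist{X/B^{\nu+1}-\sigma/B}\le\frac1{4B}.
\]
\end{lemma}
\begin{proof}
If $g(y)$ has degree at most $D$, then the coefficient of $y^D$ in
$g(y)\bigl(y^D+\sum_{a=0}^Dy^a\bigr)$ is $g(0)+g(1)$. Hence $\sigma$ is the
coefficient of $\prod_jy_j^D$ in
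$P(y)\prod_j\bigl(y_j^D+\sum_{a=0}^Dy_j^a\bigr)$. This polynomial has degree less
than $2^{h+1}$ in each variable, so substituting $z$ sends distinct monomials to
distinct powers of $B$. Thus $X=\sum_\mu a_\mu B^\mu$ with $a_\nu=\sigma$ and
$\sum_\mu|a_\mu|\le B/4$. For every $\nu'$, the terms with $\mu<\nu'$ contribute
at most $1/4$ in absolute value to $X/B^{\nu'}$, and the other terms contribute
an integer. Take $\nu'=\nu$ and $\nu'=\nu+1$. \qed
\end{proof}

\begin{theorem}\label{thm:hard}
\Block{} and \Digit{} are \sP-hard under deterministic Turing reductions. This
holds even if $f=8(x-\varphi(x))$ has a unique real zero, where $\varphi$ is a
quadratic map that sends $[-1,1]^n$ into itself and is $\frac12$-Lipschitz there.
\end{theorem}
\begin{proof}
Arithmetize a 3-CNF formula with $c$ clauses in the usual way. This gives a
polynomial $P$ of degree at most $3c$, with $H=9^c$, for which $\sigma$ is the
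number of satisfying assignments. In Lemma~\ref{lem:pack} we can take $b$
polynomial, and $X$ has an SLP of polynomial size. An approximation of
$X/B^{\nu+1}$ modulo $1$ within $1/(8B)$ determines $\sigma$ modulo $B$, and
hence $\sigma$.

For each gate $g$ of this SLP introduce variables $u_g$ and $v_g$. If $g$ is the
constant $1$, require $u_g=v_g=1/8$. If $g$ has operands $g_1,g_2$, require
$v_g=v_{g_1}v_{g_2}/8$ and
\[
u_g=u_{g_1}u_{g_2}/8\ \text{ for a product},\qquad
u_g=(u_{g_1}v_{g_2}\pm u_{g_2}v_{g_1})/8\ \text{ for a sum or difference}.
\]
Write this system as $x=\varphi(x)$. It is triangular, so it has one solution.
There $v_g=2^{-e_g}$, where $e_g=3$ for a constant and $e_g=e_{g_1}+e_{g_2}+3$
otherwise, and $u_g/v_g$ is the value of $g$.

The coefficients of each $\varphi_i$ have absolute sum at most $1/4$. So on the
cube we have $\|\varphi\|\le1/4$ and $\|D\varphi\|\le1/2$, which gives $\kappa=1$
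and $\Lambda\le5$. The tenth iterate $x'$ of $\varphi$ at $0$ has
$\|f(x')\|\le2^{-9}$, so it is a regular approximate solution.

Let $g$ be the output gate. We can ensure that $e_g\ge b(\nu+1)$ by multiplying
the output by a repeated square of the constant $1$. Then
$X/B^{\nu+1}=2^Nu_g$ for $N=e_g-b(\nu+1)$, and one call to \Block{} gives
$\sigma$. \qed
\end{proof}

\begin{theorem}\label{thm:roundhard}
For every fixed $k\ge1$, every language in \lev{k} can be decided in
deterministic polynomial time with an oracle for \Round{k}.
\end{theorem}
\begin{proof}
By the quantifier characterization of \lev{k}~\cite{Wag,Tor}, there are a
polynomial length $m$ and a polynomial-time predicate $R(y_1,\dots,y_k)$ on
$m$-bit strings, depending on the input, with the following property. Define
\[
g_1(y_1,\dots,y_{k-1})=\#\{y_k:R(y_1,\dots,y_k)\},\qquad
g_i(y_1,\dots,y_{k-i})=\#\{y_{k-i+1}:g_{i-1}>2^{m-1}\}.
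\]
Then the input is accepted if and only if $g_k>2^{m-1}$.

If $k=1$, let $p=2^{m+1}$. If $k\ge2$, let $p$ be a prime between $2^{m+1}$ and
$2^{m+2}$. The oracle lets us find one, since by the case $k=1$ it solves
$\mathtt{NP}$ search problems. Let $Q_1$ be an SLP that agrees with $R$ on
Boolean points, and let $P_1=\sum_{y_k\in\{0,1\}^m}Q_1$. For $i\ge2$ define
\[
Q_i=1-\Bigl(P_{i-1}-2^{m-1}-1-\sum_{j=1}^m2^{j-1}v_j\Bigr)^{p-1},\qquad
P_i=\sum_{y_{k-i+1},\,v\in\{0,1\}^m}Q_i.
\]
By Fermat's little theorem and induction, $P_i\equiv g_i\pmod p$ on Boolean
points. Indeed, exactly one $v$ makes the bracket vanish modulo $p$ if
$g_{i-1}>2^{m-1}$, and none does otherwise. The degrees of these polynomials, and
the logarithms of the absolute sums of their coefficients, have computable upper
bounds with polynomially many bits.

We claim that, given $E$, we can construct in time polynomial in the input size
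and $\log E$ a circuit of rounding depth $i$ that computes $P_i$ at all integer
points of norm at most $2^E$. Fix the free variables of $P_i$ at such a point,
and apply Lemma~\ref{lem:pack} to $Q_i$ as a polynomial in the summation
variables. One choice of $h$ and $b$ works for all such points, with $h$ and
$\log b$ polynomial. To compute $X$ we evaluate $Q_i$ once, at a point of norm at
most $2^{E'}$ with $\log E'$ polynomial. For $i=1$ this needs no division. For
$i\ge2$ it needs one copy of the circuit for $P_{i-1}$ with parameter $E'$. The
two roundings in Lemma~\ref{lem:pack} are parallel, so they add one to the
rounding depth. This proves the claim. Since $P_k\bmod p=g_k$, the theorem
follows. \qed
\end{proof}

\section{Computing Digits with One Level of Counting}

\subsection{The main theorem}

A \emph{presentation} of an integer $X$ consists of a number $L\ge0$ with
$|X|\le2^L$, and an oracle that maps each modulus $M\ge1$ to $X\bmod M$. An SLP
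gives a presentation whose oracle runs in polynomial time. Running times below
are polynomial in $s$ and in the binary lengths of $L$, $t$ and $q$.

\begin{theorem}\label{thm:main}
Let $X$, $A$ and $B$ be presented integers, with oracles collected in $O$. Let
$q\ge1$ and $t\ge0$.
\begin{enumerate}
\item[(a)] We can approximate $X/(q2^t)$ modulo $1$ within $2^{-s}$, in
deterministic polynomial time with one query to a $\sP^O$ function.
\item[(b)] We can decide whether $B=0$, and otherwise compute the sign of $B$ and
$\floor{A/B}\bmod q$, in randomized polynomial time with a $\sP^O$ oracle and
error probability at most $2^{-s}$.
\end{enumerate}
In both cases $O$ is only asked about moduli whose length is bounded by a fixed
polynomial.
\end{theorem}

\subsection{Consequences of the main theorem}

Part (b) gives the sign of the output $X$ of an SLP, and then
$\floor{|X|/2^t}\bmod2$. Together with the hardness result of~\cite{ABKM}, this
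classifies BitSLP.

\begin{corollary}\label{cor:bitslp}
BitSLP is in $\BPP^{\PP}$, and $\BPP^{\mathrm{BitSLP}}=\BPP^{\sP}$.
\end{corollary}

\begin{theorem}\label{thm:levels}
For every fixed $k$, \Round{k} can be solved in randomized polynomial time with a
\lev{k} oracle and error probability at most $2^{-s}$. Hence, for $k\ge1$, it is
equivalent to \lev{k} under randomized Turing reductions.
\end{theorem}
\begin{proof}
For $k=0$, evaluate the circuit modulo $q$. Let $k\ge1$. It suffices to compute
each division gate modulo $q$, because the other gates are ring operations. The
operands $A$ and $B$ of a division gate have rounding depth at most $k-1$. We
apply Theorem~\ref{thm:main}(b) with $L=2^n$, where $n$ is the number of gates.
It needs residues only for moduli below $2^\lambda$, for some polynomial
$\lambda$.

Run the algorithm for \Round{k-1} with error probability $2^{-\lambda-s'-1}$, and
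draw its random string once. With probability at least $1-2^{-s'}$, this string
gives the correct residues of $A$ and $B$ for all moduli below $2^\lambda$. We
include the string in every query. The residues are then computed in
deterministic polynomial time with a \lev{k-1} oracle, so the $\sP^O$ queries can
be answered by a \lev{k} oracle. Taking $s'=s+n+1$, and the same error exponent in
Theorem~\ref{thm:main}, allows a union bound over the gates. The converse
reduction is Theorem~\ref{thm:roundhard}. \qed
\end{proof}

To apply the main theorem to real solutions, we need an approximation with a
known power of two as its denominator. We use Ulm's variant of Newton's
method~\cite{Ulm}, which involves no division.

\begin{lemma}\label{lem:ulm}
Given $f$, a regular approximate solution $x'$, an index $i$ and $T\ge1$, we can
compute in polynomial time a number $e$ and an SLP for an integer $X$ such that
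$|X/2^e-x^*_i|\le2^{-T}$.
\end{lemma}
\begin{proof}
Let $J=Df(x^*)$ and $x_0=x'$. Let $Y_0$ be a dyadic matrix within
$1/(16\|Df(x')\|+16)$ of $Df(x')^{-1}$. Define
\[
x_{r+1}=x_r-Y_rf(x_r),\qquad Y_{r+1}=2Y_r-Y_r\,Df(x_{r+1})\,Y_r,
\]
and put $a_r=4\kappa\Lambda\|x_r-x^*\|$, $b_r=\|I-Y_rJ\|$ and
$\delta_r=\max(a_r,b_r)$. By Lemma~\ref{lem:regular} and the bound
$\|J\|\le\|Df(x')\|+1$, we have $\delta_0\le1/8$.

Suppose that $\delta_r\le1/8$. Then $\|x_r-x'\|\le1$, $\|Y_rJ\|\le2$ and
$\|Y_r\|\le4\kappa$. We have $f(x_r)=J(x_r-x^*)+\eta$ with
$\|\eta\|\le\Lambda\|x_r-x^*\|^2/2$, and
\begin{align*}
x_{r+1}-x^*&=(I-Y_rJ)(x_r-x^*)-Y_r\eta,\\
I-Y_{r+1}J&=(I-Y_rJ)^2+Y_r\bigl(Df(x_{r+1})-J\bigr)Y_rJ.
\end{align*}
The first identity gives $a_{r+1}\le\frac32\delta_r^2$, so $\|x_{r+1}-x'\|\le1$.
The second then gives $b_{r+1}\le\delta_r^2+2a_{r+1}\le4\delta_r^2$. By induction
$4\delta_r\le2^{-2^r}$, so $r=\lceil\log_2T\rceil$ iterations suffice.

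These iterations perform polynomially many ring operations on dyadic numbers. We
store each number as an SLP divided by $2^e$. The new exponent in each operation
is at most the sum of the two old ones, so all exponents have polynomially many
bits. \qed
\end{proof}

For exact digits we also use the following standard bound~\cite{GV,BPR}. There is
a constant $c$ such that, if a system of integer polynomials has encoding length
$\sigma\ge2$ and $\Delta=2^{\sigma^c}$, then every connected component of its
real zero set contains a point whose coordinates are roots of nonzero integer
polynomials of degree at most $\Delta$, with coefficients at most $2^\Delta$ in
absolute value.

\begin{theorem}\label{thm:digits}
\Block{} can be solved in deterministic polynomial time with one \sP{} query, and
\Digit{} is in $\BPP^{\PP}$. Hence \Block{} is \sP-complete under deterministic
Turing reductions, and \Digit{} is \sP-complete under randomized Turing
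reductions.
\end{theorem}
\begin{proof}
For \Block, use Lemma~\ref{lem:ulm} with $T=N+s+1$. After scaling $X$ we may
assume that $e\ge N$. Apply Theorem~\ref{thm:main}(a) to $X/2^{e-N}$ with
precision $s+1$.

For \Digit, let $\alpha=x^*_i$. The zero $x^*$ is isolated, so $\alpha$ is a root
of a polynomial $P$ that obeys the bound above, and $|\alpha|\le2^\Delta+1$. Let
$\beta\ne\alpha$ be a multiple of $2^{-N}$ with $|\alpha-\beta|\le1$. The
polynomial $2^{N\Delta}P(\beta+z)$ has integer coefficients of absolute value at
most $2^{\Delta(N+\Delta+4)}$, and it has the nonzero root $\alpha-\beta$.
Cauchy's bound gives $|\alpha-\beta|\ge2^{-T}$ for $T=\Delta(N+\Delta+5)$, a
number with polynomially many bits.

Compute $X/2^e$ within $2^{-T-2}$ of $\alpha$. Then $\alpha'=X/2^e+2^{-T-1}$ lies
in the interval $(\alpha,\alpha+2^{-T})$, which contains no multiple of $2^{-N}$.
So $\floor{2^N\alpha}=\floor{2^N\alpha'}$, and Theorem~\ref{thm:main}(b) computes
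this integer modulo $2$. Hardness is Theorem~\ref{thm:hard}. \qed
\end{proof}

\section{The Proof of the Main Theorem}

We start with an example that shows why integrals are useful. The general proof
then has four steps. We write $2^{-t}$ approximately as an integral, and we write
the coefficients of the integrand as sums of residues. These two steps give part
(a). We then use a random prime to find signs, and we use signs to round exactly.

\subsection{Example: a small number made of short fractions}

If $F(y)=\sum_jc_jy^{j-1}$ has integer coefficients, then
$\int_0^1F=\sum_jc_j/j$. The denominators are short, even though the integral can
be extremely small. For instance,
\[
\beta=\int_0^1y^n(1-y)^n\,dy=\frac{(n!)^2}{(2n+1)!}\le4^{-n}.
\]
This is the basis of the Gelfond--Schnirelman method in prime number
theory~\cite{Mon}. For an integer $X$, the value of $X\beta$ modulo $1$ depends
only on the residues of $Xc_j$ modulo $j$. Meiburg~\cite{Mei} uses this integral
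to find the sign of $X$. However, the digits of $X\beta$ are not the digits of
$X$. For those we need an integrand whose integral is very close to a power of
two.

\subsection{The general proof}

\subsubsection{A power of two as an integral.}

We combine two classical iterations. The map $y\mapsto2y(1-y)$ approximates the
constant $1/2$ by integer polynomials inside $(0,1)$; see~\cite{Fer}. It fails at
the endpoints, as every integer polynomial must. The map $y\mapsto3y^2-2y^3$
approximates a step function, and the derivative of its iterate is an integer
weight of total mass $1$ that suppresses the endpoints.

\begin{lemma}\label{lem:kernel}
Given $t\ge0$ and $K\ge1$, we can construct in polynomial time an SLP for a
polynomial $F\in\Z[y]$ and a number $J>\deg F$, such that
$\bigl|\int_0^1F(y)\,dy-2^{-t}\bigr|\le2^{-K}$.
\end{lemma}
\begin{proof}
Let $r=\lceil\log_2(3K)\rceil$ and $G_0=S_0=y$. Define
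\[
G_{i+1}=2G_i(1-G_i),\qquad S_{i+1}=3S_i^2-2S_i^3,\qquad F=S_r'\cdot G_r^{\,t}.
\]
The chain rule gives $S_r'=\prod_{i<r}6S_i(1-S_i)$. So $F$ has an SLP of size
$O(r+\log(t+2))$, and its degree is less than $J=3^r+t2^r$.

Each $S_i$ maps $[0,1]$ increasingly onto itself, and $S_i(1-y)=1-S_i(y)$. Thus
$S_r'$ is a probability density on $[0,1]$, which settles the case $t=0$. From
$3S_{i+1}\le(3S_i)^2$ we get $S_r(1/4)\le\frac13(3/4)^{2^r}$. So the density puts
mass at most $\frac23(3/4)^{2^r}$ outside $[1/4,3/4]$.

Next, $1-2G_r=(1-2y)^{2^r}$, so $0\le G_r\le1/2$ on $[0,1]$. For $t\ge1$ the map
$u\mapsto u^t$ is increasing and $1$-Lipschitz on $[0,1/2]$. Hence
$0\le2^{-t}-G_r^{\,t}\le\frac12(1-2y)^{2^r}$. Integrating against $S_r'$,
separately inside and outside $[1/4,3/4]$, gives
\[
0\le2^{-t}-\int_0^1F\le\tfrac12\,2^{-2^r}+\tfrac13(3/4)^{2^r}
\le(3/4)^{3K}\le2^{-K}.
\]
This proves the lemma. \qed
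\end{proof}

\subsubsection{Coefficients as sums of residues.}

Computing the coefficients of $F$ first, and summing the fractions afterwards,
would cost two levels of counting. We avoid this by leaving each coefficient in
the form of a sum.

\begin{lemma}\label{lem:coeff}
There is a polynomial-time algorithm with the following property. It is given an
SLP for $F=\sum_{j=1}^Jc_jy^{j-1}\in\Z[y]$, the number $J$, an index $j$, a prime
$p$, an exponent $e\ge1$ in unary, and a string $u$ of a prescribed polynomial
length. It outputs an integer $a(u)$, and $\sum_ua(u)\equiv c_j\pmod{p^e}$.
\end{lemma}
\begin{proof}
Let $n=\lceil\log_2(J+2)\rceil$, and let $\ell$ be the least prime that does not
divide $p\prod_{i=1}^n(p^i-1)$. This product has polynomially many bits, and
hence polynomially many prime factors, so $\ell$ is polynomially bounded. The
order $d$ of $p$ modulo $\ell$ exceeds $n$, so $Q=p^d$ satisfies $Q-1>J$. Let
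\[
R=(\Z/p^e\Z)[z]/(1+z+\dots+z^{\ell-1}).
\]
Then $R/pR$ is a product of $g=(\ell-1)/d$ copies of $\F_Q$. Let $U$ be its group
of units. The order $|U|=(Q-1)^g$ is invertible modulo $p^e$, and membership in
$U$ is tested by a polynomial gcd.

For $u\in U$ with any lift $\tilde u\in R$, put $\tau(u)=\tilde u^{Q^e}$. This
does not depend on the lift, because $x\equiv x'\pmod{p^i}$ with $i\ge1$ implies
$x^p\equiv x'^p\pmod{p^{i+1}}$. So $\tau$ is a homomorphism from $U$ to the units
of $R$, and $\tau(u)\equiv u\pmod p$.

Let $v\in U$ be an element all of whose components generate $\F_Q^*$. If
$0<|i|<Q-1$, then $\tau(v)^i-1$ is a unit modulo $p$, and hence a unit of $R$. The
sum $\sum_{u\in U}\tau(u)^i$ is unchanged when multiplied by $\tau(v)^i$, so it
is zero. It follows that, in $R$,
\[
c_j=\sum_{u\in U}|U|^{-1}\,F(\tau(u))\,\tau(u)^{1-j}.
\]
Each term is computable in polynomial time, using $\tau(u)^{-1}=\tau(u)^{Q-2}$.
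Let $a(u)$ be its constant coefficient in the basis $1,z,\dots,z^{\ell-2}$. Give
every element of $U$ one encoding, and put $a(u)=0$ for all other strings. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}(a)]
Apply Lemma~\ref{lem:kernel} with $K=L+s+1$, and write $F=\sum_{j=1}^Jc_jy^{j-1}$.
Then
\[
\Bigl|\frac X{q2^t}-\sum_{j=1}^J\frac{Xc_j}{qj}\Bigr|\le2^{-s-1}.
\]
For a prime $p$ dividing $qj$, let $p^e$ be the largest power of $p$ that divides
$qj$, and let $w$ be the inverse of $qj/p^e$ modulo $p^e$. By the Chinese
remainder theorem, $1/(qj)\equiv\sum_{p\mid qj}w/p^e\pmod1$. Combining this with
Lemma~\ref{lem:coeff}, we get
\begin{equation}\label{eq:sum}
\sum_{j=1}^J\frac{Xc_j}{qj}\;\equiv\;
\sum_{j=1}^J\ \sum_{p\mid qj}\ \sum_u\frac{X\,w\,a(u)\bmod p^e}{p^e}\pmod1 .
\end{equation}
Encode the triples $(j,p,u)$ as strings of one polynomial length $\lambda$. Valid
triples can be recognized in polynomial time, since primality can be
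tested~\cite{AKS}. No factoring is needed, because $p$ is part of the string. For
a valid triple, the fraction in~\eqref{eq:sum} is computed in polynomial time with
one query to $O$, for a modulus $p^e\le qJ$.

Multiply each fraction by $2^{\lambda+s+1}$ and round it down. The sum of the
resulting nonnegative integers is a $\sP^O$ function. Dividing its value by
$2^{\lambda+s+1}$ gives the right-hand side of~\eqref{eq:sum} within $2^{-s-1}$.
\qed
\end{proof}

\subsubsection{Finding a sign.}

If $Z/2^t$ is close to an integer, we need to know whether that integer is zero.
A random prime modulus decides this. The next lemma is a version of the sign
reconstruction in~\cite{Mei}.

\begin{lemma}\label{lem:sign}
Let $Z$ be an integer with $|Z|\le2^L$. Suppose that a subroutine approximates
$Z/(q2^t)$ modulo $1$ to any requested precision, for all $q\ge1$ and
$0\le t\le L+3$. Then in randomized polynomial time, with error probability at
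most $2^{-s}$, we can decide whether $Z=0$, and otherwise find the sign of $Z$ and
a number $t\ge0$ with $2^{t-1}<|Z|\le2^{t+1}$.
\end{lemma}
\begin{proof}
Call a prime \emph{bad} if it divides a nonzero integer that is within distance
$2$ of $Z/2^t$ for some $0\le t\le L$. There are at most $5(L+1)$ such integers,
and each has at most $L+2$ prime factors. So, by Chebyshev's bound on the number
of primes, we can sample in polynomial time a prime $q$ of polynomial length that
is not bad, except with probability $2^{-s}$.

To test a value $t\le L$, compute $\theta$ that approximates $Z/(q2^t)$ modulo $1$
within $1/(2q)$. Say that $t$ \emph{passes} if $\dist\theta\le3/(2q)$. If
$|Z|\le2^t$, then $t$ passes. Conversely, if $t$ passes, then $Z/2^t$ is within
distance $2$ of a multiple of $q$. This multiple is $0$ because $q$ is not bad,
and so $|Z|\le2^{t+1}$.

If $0$ passes, then $|Z|\le2$, and an approximation of $Z/8$ modulo $1$ within
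$1/32$ determines $Z$. In this case take $t=0$. Otherwise, since $L$ passes,
binary search finds a $t$ such that $t$ passes and $t-1$ does not. Then
$2^{t-1}<|Z|\le2^{t+1}$. The absolute value of $Z/2^{t+3}$ lies in $(1/16,1/4]$,
so an approximation modulo $1$ within $1/32$ reveals its sign. \qed
\end{proof}

\subsubsection{Exact division by a power of two.}

We now subtract the leading part of $X$ and find the sign of what is left. The
leading part is known only through part (a), so its residues cannot be used
inside another \sP{} query. This is not needed, because the subtraction can be
done after the queries have been answered.

\begin{lemma}\label{lem:floor}
For a presented integer $X$, we can compute $\floor{X/2^t}\bmod q$ in randomized
polynomial time with a $\sP^O$ oracle and error probability at most $2^{-s}$.
\end{lemma}
\begin{proof}
Using part (a), compute once a number $\phi\in[-1/2,1/2)$ that approximates
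$X/2^t$ modulo $1$ within $1/8$. Let $I$ be the unique integer with
$|X/2^t-\phi-I|\le1/8$.

We can compute $I\bmod M$ for any modulus $M$. Indeed, let $\psi$ approximate
$X/(M2^t)$ modulo $1$ within $1/(8M)$. Then $M\psi-\phi$ is within $1/4$ of an
integer that is congruent to $I$ modulo $M$.

Let $Z=X-2^tI$, so that $|Z|\le\frac58\,2^t$. For $q'\ge1$ and $0\le t'\le t+3$,
\[
\frac Z{q'2^{t'}}=\frac X{q'2^{t'}}-\frac{2^{t+3-t'}\,I}{8q'}.
\]
Part (a) approximates the first term modulo $1$. The second term is computed
exactly modulo $1$ from $I\bmod8q'$ by modular exponentiation. So
Lemma~\ref{lem:sign}, with $L=t$, gives the sign of $Z$. Finally,
$\floor{X/2^t}$ equals $I$ if $Z\ge0$, and $I-1$ otherwise. \qed
\end{proof}

\subsubsection{Putting everything together.}

\begin{proof}[of Theorem~\ref{thm:main}(b)]
Part (a) and Lemma~\ref{lem:sign} decide whether $B=0$ and give its sign. By
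negating both numbers if necessary, we may assume that $B>0$. Replace $(A,B)$ by
$(2A+1,2B)$. This does not change $\floor{A/B}$, and now $A/B$ has distance at
least $1/B$ from every integer.

Use Lemma~\ref{lem:sign} again to find $t_0$ with $2^{t_0-1}<B\le2^{t_0+1}$. Put
$E=2^{t_0+1}-B$, so that $0\le E/2^{t_0+1}<3/4$. Choose $r=O(\log(L+2))$ with
$(4/3)^{2^r}>|A|$, and define
\[
t=(t_0+1)2^r,\qquad P=\prod_{i<r}\bigl(2^{(t_0+1)2^i}+E^{2^i}\bigr).
\]
The product telescopes to give $BP=2^t-E^{2^r}$. Hence
\[
\Bigl|\frac{AP}{2^t}-\frac AB\Bigr|
=\frac{|A|}B\Bigl(\frac E{2^{t_0+1}}\Bigr)^{2^r}<\frac1B,
\]
and therefore $\floor{A/B}=\floor{AP/2^t}$. The integer $AP$ is presented: we have
$|AP|\le2^t|A|$, and its residues are computed in polynomial time from those of
$A$ and $B$. Apply Lemma~\ref{lem:floor} to it. There are three randomized steps,
and we run each with error probability $2^{-s-2}$. All parameters have
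polynomially many bits, and so do the moduli passed to $O$. \qed
\end{proof}

\section{Applications}

\subsection{Algebraic numbers}

\begin{corollary}
Given an integer polynomial as a list of coefficients, the index of one of its
real roots, and $N$ in binary, computing the $N$-th binary digit of that root is
in $\BPP^{\PP}$. The same holds for the $N$-th digit of $\sum_j\pm\sqrt{a_j}$,
where the positive integers $a_j$ and the signs are part of the input.
\end{corollary}
\begin{proof}
Replace the polynomial by its square-free part $P$. The discriminant of $P$ is a
nonzero integer, so at a root $\alpha$ both $|\alpha|$ and $1/|P'(\alpha)|$ are at
most exponential in a polynomial of the input size. For the sum, use the system
$x_j^2=a_j$, $z=\sum_j\pm x_j$. Its Jacobian at the solution is triangular, and
the inverse has polynomially bounded norm. In both cases the solution can be
approximated to polynomially many bits in polynomial time~\cite{BPR}. Apply
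Lemma~\ref{lem:regular}(ii) and Theorem~\ref{thm:digits}. \qed
\end{proof}

\subsection{Equilibria, optimization and tensor problems}

Several of the problems studied in~\cite{DFMS} lead to square systems. A Nash
equilibrium with given supports solves the indifference and normalization
equations. A constrained optimum with given active constraints and Lagrange
multipliers solves the Lagrange equations. A unit eigenvector of a tensor solves
the eigenvalue equations together with $\sum_ix_i^2=1$.

Suppose that the solution and the inverse Jacobian at it have norm at most
$2^{\mathrm{poly}}$. By Lemma~\ref{lem:regular}(ii), an approximation with
polynomially many bits is then a regular approximate solution. Given such an
approximation, Theorem~\ref{thm:digits} computes any digit of the exact
strategies, payoffs, optimizer or eigenvalue in $\BPP^{\PP}$. To get the digits of
an objective value $g(x^*)$, add a variable $z$ and the equation $z=g(x)$.

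\subsection{The cost of rounding}

Geometric algorithms are often stated for machines with unit-cost arithmetic, and
adding the floor function makes such machines as strong as
$\mathtt{PSPACE}$~\cite{BMS}. Theorem~\ref{thm:levels} measures what each layer of
rounding contributes.

\begin{corollary}
Let $k\ge1$. If \Round{k+1} reduces to \Round{k} under randomized polynomial-time
Turing reductions, then the counting hierarchy collapses to \lev{k+1}. If
$\lev{k+1}=\lev{k}$, then such a reduction exists.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:levels}, a reduction gives
$\lev{k+1}\subseteq\BPP^{\lev{k}}$. The class \BPP{} is low for \PP{} relative to
every oracle~\cite{KSTT}, so $\lev{k+2}=\lev{k+1}$. The second statement follows
directly from Theorem~\ref{thm:levels}. \qed
\end{proof}

\section{Discussion and Open Problems}

For regular solutions, passing from polynomially many digits to exponentially
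many costs exactly one level of counting. The same holds for the bits of a
straight-line program, and each further layer of integer division costs exactly
one more level.

Our algorithm uses randomness only in Lemma~\ref{lem:sign}, where it distinguishes
zero from a nonzero multiple of the modulus. Is BitSLP in $\mathtt{P}^{\PP}$? A
positive answer would also put PosSLP there.

The main problem that we leave open concerns singular and extremely
ill-conditioned solutions. For these we know no small circuit that approximates
the solution, so Theorem~\ref{thm:main} has nothing to start from. Meiburg's
bound $\BPP^{\lev{3}}$ for ETR~\cite{Mei} and Theorem~\ref{thm:levels} show that
ETR reduces to \Round{3} under randomized reductions. By
Corollary~\ref{cor:bitslp}, it lies in $\BPP^{\PP}$ if and only if it reduces to
BitSLP in this sense. We do not know whether it does.

\end{document}
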